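\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\s}{{*}}
\renewcommand{\bar}{\overline}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Interpolation for twisted normal bundles]{Interpolation for twisted normal bundles of Brill--Noether curves in $\pp^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r \geq 5$, we determine exactly when the twisted normal bundle $N_C(-1)$ of a general Brill--Noether curve in $\pp^r$ satisfies interpolation: the obvious necessary inequality is sufficient, with nineteen exceptions in all. We also list every case in the Brill--Noether range in which $h^0(N_C(-1))$ is larger than expected.
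\end{abstract}

\maketitle

\section{Introduction}

Fix a hyperplane $H \subset \pp^r$. When can a curve of degree $d$ and genus $g$ be made to meet $H$ in $d$ prescribed general points, and how many further general points can it then contain? We study this question over an algebraically closed field $k$ of characteristic zero, for \defi{Brill--Noether curves} (BN-curves). These are the members of the unique component of $\bar{M}_g(\pp^r,d)$ that dominates $\bar{M}_g$ and has nondegenerate general member. It exists exactly when $\rho = g-(r+1)(g+r-d) \geq 0$.

The answer is governed by $N_C(-1)$. A vector bundle $E$ \defi{satisfies interpolation} if $H^1(E)=0$ and, for a general effective divisor $D$ of each degree, one of $H^0(E(-D))$ and $H^1(E(-D))$ vanishes. We have $\chi(N_C(-1)) = 2d-(r-3)(g-1)$, while the automorphisms fixing $H$ pointwise give $h^0(N_C(-1)) \geq r+1$. Interpolation therefore requires
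\begin{equation}\label{ineq}
2d \geq (r-3)g+4.
\end{equation}

Interpolation for the untwisted bundle $N_C$ was settled for all $r$ by Larson and Vogt \cite{lv}. For $N_C(-1)$ it was settled for $r=3$ in \cite{section, vogt} and for $r=4$ in \cite{p4}; the latter result was extended to all characteristics in \cite{cjl}. For $r \geq 5$ the literature contains sufficient conditions. Larson \cite{ibe} proved interpolation when $(2r-3)d \geq (r-2)^2g+2r^2-3r+9$. Ballico \cite{ballico} constructed curves with $H^1(N_C(-1))=0$ when $r \geq 8$, $g$ is odd, and $2d \geq (r-3)g+r+11$. We give the complete answer.

\begin{ithm}\label{main}
Let $C$ be a general BN-curve of degree $d$ and genus $g$ in $\pp^r$, with $r \geq 5$. Then $N_C(-1)$ satisfies interpolation if and only if \eqref{ineq} holds and $(d,g,r)$ is not in the following table.
\[\begin{array}{c|l}
r & (d,g) \\ \hline
5 & (7,2),\ (10,6),\ (11,7),\ (12,8),\ (13,9),\ (14,10),\ (15,11),\ (15,12),\ (16,13)\\
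6 & (9,3),\ (10,4),\ (11,5),\ (12,6)\\
7 & (10,3),\ (11,4),\ (14,6)\\
8 & (11,3),\ (12,4)\\
9 & (14,4)
\end{array}\]
\end{ithm}

In contrast with $\pp^3$ and $\pp^4$, many BN-curves violate \eqref{ineq}. Theorem~\ref{main} follows from a statement that covers these too.

\begin{ithm}\label{full}
Let $C$ be a general BN-curve of degree $d$ and genus $g$ in $\pp^r$, with $r \geq 5$. Then
\[h^0(N_C(-1)) = \max\big(r+1,\ 2d-(r-3)(g-1)\big)\]
if and only if $(d,g,r)$ is none of the following $31$ triples:
\begin{enumerate}
\item[(A)] $(r+4,4,r)$ with $6 \leq r \leq 10$, and $(14,4,9)$;
\item[(B)] $(r+6,6,r)$ with $6 \leq r \leq 8$, and $(14,6,7)$;
\item[(C)] $(g+r-1,g,r)$ with $5 \leq r < g \leq 11$, other than $(17,10,8)$ and $(18,10,9)$;
\item[(D)] $(15,12,5)$ and $(16,13,5)$.
\end{enumerate}
Outside this list, one of the groups $H^i(N_C(-1)(-D))$, $i=0,1$, vanishes for a general effective divisor $D$ of each degree at least $2$, with exactly five exceptions:
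\begin{enumerate}
\item[(E)] $(7,2,5)$, $(9,3,6)$, $(10,3,7)$, $(11,3,8)$, and $(11,5,6)$.
\end{enumerate}
\end{ithm}

\begin{icor}\label{geom}
Let $C \subset \pp^r$ be as above.
\begin{enumerate}
\item The section $C \cap H$ is a general set of $d$ points of $H$ if and only if \eqref{ineq} holds and $(d,g,r)$ is not in \textup{(A)--(D)}.
\item When this is so, $C$ can in addition be passed through $\lfloor \chi(N_C(-1))/(r-1) \rfloor$ general points of $\pp^r$, except precisely for $(7,2,5)$, $(9,3,6)$, $(10,3,7)$, and $(11,5,6)$.
\item If $2d \leq (r-3)g+4$ and $(d,g,r)$ is not in \textup{(A)--(D)}, then every surface in $\pp^{r+1}$ with hyperplane section $C$ is a cone.
\end{enumerate}
\end{icor}

The main theorem of \cite{p4} also treats the twist of $N_C$ by part of a hyperplane section. We do not classify interpolation for such twists. We do show that, for nonspecial curves, the upper bound of \cite{ibe} on the number of general points in $C \cap H$ is attained.

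\begin{ithm}\label{partial}
Let $C \subset \pp^r$ be as above, with $d \geq g+r$, and let $0 \leq a<d$. Then $C \cap H$ contains $a$ general points of $H$ if and only if $(r-1)a \leq (r+1)d-(r-3)g-4$.
\end{ithm}

The first part of Theorem~\ref{full} is a maximal rank statement for the Gaussian maps of Wahl \cite{wahl90}, and some cases of it are known. For canonical curves it amounts to the results of \cite{chm, mm, wahl87}. For $d=g+r$ it is equivalent, by Gale duality \cite{ep}, to interpolation for canonical curves; this connection, and the special role of genera $4$ and $6$, go back to Stevens \cite{stevens}. See \cite{kl, lopez} for other results on these Gaussian maps.

Our proof has three main ingredients. First, by deforming a linear series away from a base point, we show that the expected behavior in degree $d$ implies it in degree $d+1$.

Second, we attach several $2$-secant lines at once and let their endpoints collide, so that the lines form paths and polygons. Secant lines are the basic tool of \cite{aly, p4}, where each one leaves behind a modification of the normal bundle. After the collision, the modifications at the shared vertices disappear.

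Third, we apply this to curves in $\pp^5$ lying on four quadrics. By specializing the quadrics to pairs of hyperplanes, we reduce the hardest cases to a short check on the edges of a $4$-cube. No computer calculation is needed. The remaining special curves are reached by attaching curves in hyperplanes, as in \cite{section, p4}, and by two linkages due to Verra \cite{verra}.

Section~\ref{prelim} fixes notation and contains the induction on $d$, and Section~\ref{secant} treats secant lines. Section~\ref{nonspecial} deals with nonspecial curves, and Sections \ref{cube}--\ref{p6} with special ones. The theorems are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

A curve in $\pp^r$ means an unramified map from a nodal curve, and unions are glued only at the indicated points. All triples $(d,g,r)$ satisfy $\rho \geq 0$, and we put $s=g+r-d$. If $s \geq 0$, a general BN-curve is linearly normal with $h^1(\O_C(1))=s$.

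Write $\pp^r=\pp U$, $V=U^\vee$, $L=\O_C(1)$, $K=K_C$, and $E_C=N_C(-1)$. We identify linear subspaces of $\pp^r$ with subspaces of $U$, and use the same letter for a point and a vector representing it. The bilinear form of a quadric $Q$ is $B_Q$. At a smooth point $p$, with tangent line $T_p=T_pC$, the fiber of $E_C$ is $U/T_p$. Thus elements of $U$ give \defi{constant} sections of $E_C$. On a smooth irreducible nondegenerate curve, a divisor $\sum m_ip_i$ of degree at most $r+1$, with the $p_i$ general, is linearly independent.

For $X=C \cup Y$, we use the following facts from \cite{hh}. A section of $E_X$ restricts to a rational section of $E_C$ with at worst a simple pole, in the direction $T_pY$, at each $p \in C \cap Y$. The pole is present exactly when the section smooths the node. The sections of $E_X$ vanishing on $Y$ are the sections of $E_C$ whose value at each such $p$ lies along $T_pY$.

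For a general BN-curve $C$ and a general effective divisor $D$ of degree $n$, let $h_n=h_n(d,g,r)$ and $\kappa_n=\kappa_n(d,g,r)$ denote $h^0(E_C(-D))$ and $h^1(E_C(-D))$. Then
\[\chi_n := h_n-\kappa_n = 2d-(r-3)(g-1)-(r-1)n.\]
The constant sections show that $\kappa_1=\kappa_0$ and $h_n \geq t_n$, where $t_0=r+1$, $t_1=2$, and $t_n=0$ for $n \geq 2$.

\begin{defin}
A triple is \defi{$n$-good} if $h_n=\max(t_n,\chi_n)$, and \defi{good} if it is $n$-good for all $n$. It is \defi{rigid} if $h_0=r+1$.
\end{defin}

Theorem~\ref{full} says that (A)--(D) are the triples that are not $0$-good, and that (E) are the $0$-good triples that are not good. The conditions $0$-good and $1$-good are equivalent. A rigid triple is good, because two general tangent lines are disjoint. If $\kappa_n=0$ (respectively $h_n=0$), then the triple is $m$-good for all $m \leq n$ (respectively $m \geq n$).

\subsection{Results from the Literature}

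Besides standard Brill--Noether theory and liaison, we use the following.
\begin{enumerate}
\item[(K1)] \cite[Theorem 1.4]{lv} The normal bundle of a general BN-curve satisfies interpolation if and only if $(d,g,r) \notin \{(5,2,3),(6,4,3),(6,2,4),(7,2,5),(10,6,5)\}$.
\item[(K2)] \cite[Theorem 1.9]{rbn} Let $\Gamma \subset H$ consist of $m$ general points, with $1 \leq m \leq r+2$. Let $Y \to \pp^r$ and $Z \to H$ be BN-curves through $\Gamma$, with $Y$ transverse to $H$ and $\deg Z+m \geq g(Z)+r$. Then $Y \cup_\Gamma Z$ is a BN-curve if it has $\rho \geq 0$.
\item[(K3)] \cite{verra} A general BN-curve $C' \subset \pp^6$ of degree and genus $(14,8)$, respectively $(15,9)$, lies in a nodal complete intersection $C \cup C'$ of five quadrics, where $C$ is a smooth, nondegenerate, linearly normal BN-curve of degree and genus $(18,14)$, respectively $(17,12)$.
\item[(K4)] The Wahl map $\bigwedge^2H^0(K) \to H^0(K^3)$ of a general curve is bijective for $g=10$ \cite{chm}, and is not surjective for $g=11$ \cite{mm, wahl87}.
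\item[(K5)] \cite{quadrics} For a general BN-curve, $H^0(\O_{\pp^r}(2)) \to H^0(\O_C(2))$ has maximal rank.
\end{enumerate}

\subsection{Increasing the Degree}

For linear series $V \subseteq H^0(L)$ and $W=H^0(M)$ on a smooth curve $C$, let $\K(V,W) \subset V \otimes W$ be the space of tensors $F(x,y)$ that vanish to order two along the diagonal of $C \times C$. This is the kernel of the Gaussian map \cite{wahl90}. We also view $F$ as a linear map $U \to W$. A nonzero $F \in \K(V,W)$ has rank at least $3$, since the Wronskian of two independent sections is nonzero.

If $V$ defines an unramified map, then $E_C^\vee \subset V \otimes \O_C$ is the bundle of sections vanishing doubly at a point. So $\K(V,W)=H^0(E_C^\vee \otimes M)$, and
\[\kappa_n = \dim \K\big(V,H^0(K(D))\big).\]
Suppose that $V=H^0(L)$, and that $W$ defines an unramified map with normal bundle $N_M=E_M \otimes M$. Exchanging the two factors gives
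\begin{equation}\label{gale}
\K(V,W)=H^0(E_M^\vee \otimes L)=H^1(N_M \otimes K \otimes M^{-1} \otimes L^{-1})^\vee.
\end{equation}

\begin{lem}\label{degree}
We have $\kappa_n(d+1,g,r) \leq \max(0,\kappa_n(d,g,r)-2)$. In particular, if $(d,g,r)$ is $n$-good, then so is $(d+1,g,r)$.
\end{lem}
\begin{proof}
Fix general $C$, $(L,V)$ and $D$, put $W=H^0(K(D))$, and let $p \in C$ and $u \in U$ be general. The schemes $G^r_d(C)$ and $G^r_{d+1}(C)$ are smooth, their dimensions differ by $r+1$, and the second is irreducible. Adding the base point $p$ identifies the first with the zero scheme, in the second, of evaluation at $p$. This is a section of a bundle of rank $r+1$, so it is transverse to the zero section. Hence there is an arc $(L_\eps,V_\eps)$ starting at $(L(p),V)$ along which evaluation at $p$ equals $\eps u+O(\eps^2)$.

The restriction of an element of $\K(V_\eps,W)$ to $p \times C$ vanishes on $2p$. Dividing by $\eps$, we see that the limit of $\K(V_\eps,W)$ lies in
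\[\{F \in \K(V,W) : F(u)|_{2p}=0\}.\]
As $p$ is general, it suffices to show that the sections $F(u)$ span a space of dimension at least $\min(2,\dim \K(V,W))$. Otherwise there are independent $F$ and $F'$ with $F'(u)=\phi(u)F(u)$ for a rational function $\phi$ on $\pp U$. This function is regular off $\ker F$, which has codimension at least $2$. So it is constant, a contradiction.
\end{proof}

\begin{lem}\label{project}
Let $g \geq 2$ and $s \in \{0,1\}$. If $(d,g,r)$ is rigid, or has $h_n=0$, then the same holds for $(d+1,g,r+1)$.
\end{lem}
\begin{proof}
Let $C$ be a general curve for the second triple. Its hyperplane bundle is general, or is $K$ twisted down by a general effective divisor. So its projection $\bar{C}$ from a general $p \in C$ is a general curve for the first triple. The pointing bundle sequence \cite[\S 3.2]{lv} reads $0 \to \O_C(2p) \to E_C \to E_{\bar{C}} \to 0$, and $h^0(\O_C(2p))=1$.
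\end{proof}

\section{Degeneration with secant lines}\label{secant}

In this section $C \subset \pp^r$ is any smooth irreducible nondegenerate curve, $r \geq 5$, and $X$ is the union of $C$ with $m$ general $2$-secant lines.

\begin{lem}\label{isbn}
If $H^1(N_C)=0$ and $m \geq h^1(T_{\pp^r}|_C)$, then $X$ is a BN-curve.
\end{lem}
\begin{proof}
For each line $\ell=\bar{pq}$ we have $H^1(N_\ell(-p-q))=0$, so the nodes of $X$ can be smoothed independently \cite{hh}. A smooth nondegenerate curve on which $T_{\pp^r}$ has no $H^1$ is a BN-curve. By induction on $m$, it suffices to show that if $h^1(T_{\pp^r}|_C)>0$, then this number is smaller for some deformation of $C \cup \ell$.

Take a one-parameter deformation that smooths $p$ to first order and preserves the node $q$. Let $\omega$ be its relative dualizing sheaf, and let $\theta$ be a section of $\Omega_{\pp^r} \otimes \omega$ on the total space. On $\ell$ this bundle is $\O(-2) \oplus \O(-1)^{r-1}$. So $\theta$ vanishes on $\ell$, and restricts to some $\theta_0 \in H^0(\Omega_{\pp^r}|_C \otimes K)$. On the normalized total space $\ell$ is a $(-1)$-curve, and $\theta$ is a section of $\Omega_{\pp^r} \otimes \omega(-\ell)$. Its image in $\Omega_\ell \otimes \omega(-\ell)|_\ell \simeq \O(-1)$ vanishes. Hence $\theta_0(p)$ annihilates the direction of $\ell$. Since the secant directions at $p$ span $T_p\pp^r$, this is a nontrivial condition on $\theta_0$ for general $p$ and $q$. We conclude by Serre duality.
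\end{proof}

Let $G$ be a graph with $m$ edges, each of whose components is a path, or a cycle of length at least $4$. Place its vertices at general points of $C$, and let $D$ be an effective divisor avoiding them. Define $\Sigma(G,D)$ to be the space of rational sections $\sigma$ of $E_C(-D)$ with the following properties.
\begin{enumerate}
\item[(i)] The section $\sigma$ is regular away from the leaves of $G$. Near a leaf $p$, with neighbor $q$ and local parameter $t$, we have $\sigma=c_p\,q/t+\tau$ with $c_p \in k$ and $\tau$ regular. We set $\sigma(p)=\tau(p)$.
\item[(ii)] For each edge $pq$, the difference $\sigma(p)-\sigma(q)$ lies in the span of $T_p$, $T_q$, and the neighbors of $p$ and $q$.
\end{enumerate}

\begin{lem}\label{graph}
We have $h^0(E_X(-D)) \leq \dim \Sigma(G,D)$.
\end{lem}
\begin{proof}
Suppose first that the edges are disjoint, and take them as the secant lines. On $\ell=\bar{pq}$ we have $E_X|_\ell \simeq \O(1)^2 \oplus \O^{r-3}$, with trivial quotient $U/(T_p+T_q) \otimes \O_\ell$. So a section of $E_X(-D)$ is determined by its restriction $\sigma$ to $C$, which satisfies (i). Near $p$, the curve $X$ lies on the cone over $C$ with vertex $q$. The image of our section in the twisted normal bundle of this cone is given along $C$ by $\tau$. Thus $\sigma(p)$ agrees modulo $T_p+T_q$ with the constant value of the section along $\ell$. The same is true of $\sigma(q)$, which gives (ii).

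In general, we separate the edges over $k[[\eps]]$. At a vertex $p$ with two neighbors $a$ and $b$, attach the edge towards $a$ at $t=0$ and the edge towards $b$ at $t=\eps$. The previous paragraph applies over $k((\eps))$. Near $p$, write a solution $\sigma$ as
\[\sigma=\tau+\frac{\eps\alpha_p\, a}{t}+\frac{\eps\beta_p\, b}{t-\eps},\]
where $a$ and $b$ now denote the far ends of the two edges. The values of $\sigma$ at the two attaching points, in the sense of (i), are $\tau(0)-\beta_p b$ and $\tau(\eps)+\alpha_p a$.

Consider the tuples $(\sigma,(\alpha_p,\beta_p)_p)$ for which $\sigma$ has no pole along $\eps=0$ and all $\alpha_p,\beta_p$ lie in $k[[\eps]]$. Their reductions modulo $\eps$ form a space of the same dimension as the space of solutions over $k((\eps))$. For such a tuple, $\tau$ is regular near $(t,\eps)=(0,0)$, since it has no pole along any divisor. So the reduction of $\sigma$ is regular at $p$, and the formulas for the values show that it lies in $\Sigma(G,D)$.

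Finally, each $\alpha_p$ and $\beta_p$ occurs in the equation of exactly one edge. For an edge $pq$, the other neighbors of $p$ and $q$ are independent modulo $T_p+T_q$, because $r \geq 5$ and $G$ has no triangles. So the reduction of $\sigma$ determines those of all the $\alpha_p$ and $\beta_p$. The lemma follows by semicontinuity.
\end{proof}

To exclude poles at the leaves, we pair $\sigma$ with $F \in \K(V,H^0(K))=H^0(E_C^\vee \otimes K)$. The residue theorem gives
\begin{equation}\label{residue}
\sum_{p} c_p\, F(q,p)=0,
\end{equation}
where $p$ runs over the leaves and $q$ is the neighbor of $p$. A quadric $Q \supset C$ and a section $a \in H^0(K \otimes L^{-1})$ give such an element $F=a\,dQ$, with $F(q,p)=a(p)B_Q(p,q)$.

\section{Nonspecial curves}\label{nonspecial}

In this section we prove Theorem~\ref{full} for $d \geq g+r$. By Lemma~\ref{degree}, once a triple is $n$-good we need not consider higher degrees with the same $g$, $r$, and $n$.

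\subsection{First Reductions}

If $n \geq g$, then $L(D)$ is a general line bundle. So by (K1), every nonspecial triple other than $(7,2,5)$ is $n$-good for $n \geq \max(g,2)$. If $g \leq 2$, then $\kappa_0=0$, since $V \otimes H^0(K)$ has no tensor of rank $3$. The triple $(7,2,5)$ is not good, because interpolation for $E_C$ implies interpolation for $N_C$ \cite[Proposition 4.11]{aly}. This settles $g \leq 2$, and we now assume $g \geq 3$.

We claim that $h_3(g+5,g,5)=0$. For $g=3$ this is (K1). For $g \geq 4$, apply Lemmas \ref{isbn} and~\ref{graph} to a cycle of length $g$ on a rational normal quintic, for which $E_C(-D) \simeq \O_{\pp^1}(-1)^4$ when $\deg D=3$. As $\chi_3(g+5,g,5)=0$, the claim settles $r=5$. By Lemma~\ref{project} it also settles $n \geq 3$. It remains to treat $r \geq 6$ and $n \in \{0,2\}$.

\subsection{Sextics on a Quadric Surface}

Let $(g,n)$ be $(3,2)$ or $(4,0)$. Then $M=K(D)$ is the product of two distinct trigonal pencils, and maps $C$ without ramification to a sextic on a smooth quadric $Q \subset \pp^3$. This gives
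\[0 \to M^{-1} \xrightarrow{dQ} E_M^\vee \to M^{-1} \otimes K^{-1} \to 0.\]
Let $L$ be general of degree at most $3g+3$. Then $L \otimes M^{-1} \otimes K^{-1}$ has no sections. By \eqref{gale}, the space $\K(H^0(L),W)$ consists of the tensors $F_b=b(x)B_Q(x,y)$ with $b \in H^0(L \otimes M^{-1})$.

Passing to a hyperplane $\ker u \subset H^0(L)$ imposes the four conditions $F_b(u)=0$. If $u$ is a sum of evaluations at four general points, they say that $b$ vanishes at these points. Therefore
\begin{equation}\label{sextic}
\begin{aligned}
\kappa_n(g+r,g,r)&=r-5 &&\text{for } 6 \leq r \leq 2g+3,\\
\kappa_n(g+r+1,g,r)&=\max(0,r-8) &&\text{for } 6 \leq r \leq 2g+2.
\end{aligned}
\end{equation}

\subsection{The Case $n=0$}

Let $N_K$ be the normal bundle of the canonical model. For $d=g+r$, Riemann--Roch and \eqref{gale} give
\begin{equation}\label{canon}
h_0=r+1+h^0(N_K \otimes L^{-1}), \quad \kappa_0=h^1(N_K \otimes L^{-1}), \quad \chi(N_K \otimes L^{-1})=6-(g-2)(r-5).
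\end{equation}
If $g \neq 4,6$, then (K1) shows that $(g+r,g,r)$ is $0$-good, and rigid when $(g-2)(r-5) \geq 6$.

\emph{Genus $4$.} By \eqref{sextic}, the triple $(r+4,4,r)$ has $\kappa_0>0$ and $h_0-(r+1)=11-r$ for $6 \leq r \leq 11$. So it is not $0$-good for $r \leq 10$, and by Lemma~\ref{project} it is rigid for $r \geq 11$. The triple $(r+5,4,r)$ has $\kappa_0=0$ for $r \leq 8$, and is rigid for $r=10$. For $r=9$ it has $\chi_0=10$ and $\kappa_0=1$, so it is not $0$-good; but $\kappa_0(15,4,9)=0$ by Lemma~\ref{degree}. This gives list (A).

\emph{Genus $6$.} The canonical model is a general quadric section of a quintic del Pezzo surface $S$, so
\[0 \to K^2 \to N_K \to N_S|_C \to 0, \qquad \chi(N_S|_C \otimes L^{-1})=35-3d.\]
Since $\kappa_0(11,6,5)=0$, we have $h^0(N_S|_C \otimes L^{-1})=2$ for $d=11$. Twisting down by a general point lowers a positive $h^0$, so this number is at most $1$ for $d=12$, and is $0$ for $d \geq 13$. Also $h^0(K^2 \otimes L^{-1})=\max(0,15-d)$. By \eqref{canon}, the triple $(r+6,6,r)$ is rigid for $r \geq 9$ and is not $0$-good for $r=6,7,8$, with
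\[\kappa_0(12,6,6) \leq 2, \qquad \kappa_0(13,6,7)=4, \qquad \kappa_0(14,6,8)=7.\]

Now let $L$ be general of degree $14$ or $15$, and let $W=H^0(K)$. As $H^0(L \otimes K^{-1})=0$, we have $\K(H^0(L),W)=H^0(N_S^\vee(1)|_C \otimes L)$. So for $F$ in this space, $F(x,\cdot) \in W$ vanishes on the tangent plane to $S$ at $x$. Two general points $x,y \in C$ are general on $S$. Their tangent planes are disjoint, since $S$ is neither a cone nor the Veronese surface. Hence $F(x,\cdot)+F(y,\cdot)=0$ forces $F \in \K(H^0(L(-x-y)),W)$. Taking $V \subset H^0(L)$ to be the kernel of the sum of the evaluations at $x$ and $y$, we obtain
\[\kappa_0(14,6,7) \leq \kappa_0(12,6,6) \leq 2, \qquad \kappa_0(15,6,8) \leq \kappa_0(13,6,7)=4.\]
Thus $(15,6,8)$, which has $\chi_0=5$, is rigid. Lemma~\ref{degree} gives $\kappa_0(13,6,6)=\kappa_0(15,6,7)=0$. Finally $\kappa_0(14,6,7) \geq 7-\dim W=1$ while $\chi_0=8$, so $(14,6,7)$ is not $0$-good. This gives list (B).

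\subsection{The Case $n=2$}

Let $g=3$. By \eqref{sextic}, the triple $(r+3,3,r)$ has $\kappa_2=r-5$ and $h_2=9-r$ for $6 \leq r \leq 9$. So it is not $2$-good for $r \leq 8$, and by Lemma~\ref{project} it is $2$-good for $r \geq 9$. Moreover $\kappa_2(r+4,3,r)=0$ for $r \leq 8$.

For $g \geq 4$, we apply Lemmas \ref{isbn} and~\ref{graph} to a cycle of length $g$ on the rational normal curve, with $D=0+\infty$. Here $V$ is the space $P_r$ of polynomials of degree at most $r$ in $z$, and $E_C^\vee|_t=(z-t)^2P_{r-2}$. The sections of $E_C(-D)$ are given by $(z-t)^2f \mapsto t\,\mu(f)$, with $\mu \in P_{r-2}^\vee$. For consecutive vertices $a,p,q,b$, condition (ii) is tested on the multiples of $(z-a)(z-b)(z-p)^2(z-q)^2$. Since $p(z-q)^2-q(z-p)^2=(p-q)(z^2-pq)$, it says that $\mu$ annihilates
\[f(a,p,q,b) \cdot P_{r-6}, \qquad \text{where } f(a,p,q,b)=(z-a)(z-b)(z^2-pq).\]
So $h_2(g+r,g,r)$ is at most the codimension in $P_{r-2}$ of the sum of these $g$ spaces. To bound it we may specialize the vertices arbitrarily.

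\emph{Genus at least $6$.} Take the vertices $p_1,p_2,p_3,p_4,0,\dots,0$, with the $p_i$ general. Among the polynomials $f$ are
\[z^3(z-p_2), \quad z^3(z-p_3), \quad z(z-p_3)(z^2-p_1p_2), \quad z(z-p_2)(z^2-p_3p_4), \quad f(p_1,p_2,p_3,p_4).\]
These form a basis of $P_4$. Hence $h_2(g+r,g,r)=0$ for all $r \geq 6$.

\emph{Genus $5$.} For $r \geq 7$, the triple $(r+5,5,r)$ is rigid by \eqref{canon}. For $r=6$, the last three polynomials above still occur, so $(11,5,6)$ has $\kappa_2=h_2 \leq 2$. Thus $\kappa_2(12,5,6)=0$.

On the other hand, let $C$ be a general curve for $(11,5,6)$, and let $\ell=\bar{xy}$ be a general secant line. If $H^1(E_C(-x-y))=0$, then $H^1(E_{C \cup \ell})=0$, because $H^1(E_{C \cup \ell}|_\ell)=0$. This contradicts $\kappa_0(12,6,6)>0$. So $(11,5,6)$ is not $2$-good.

\emph{Genus $4$.} Take the vertices $1,i,-1,-i$. The span of the four polynomials is invariant under $z \mapsto iz$ and contains $z^4+1+(1+i)z^3+(1-i)z$. So it contains $z^4+1$, $z^3$, and $z$. It follows that $h_2(r+4,4,r)=0$ for $r \geq 7$, and that $h_2(10,4,6) \leq 2$. The latter gives $\kappa_2(10,4,6) \leq 1$, so $\kappa_2(11,4,6)=0$.

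This gives list (E), and completes the proof for nonspecial curves.

\section{Degeneration with an intersection of four quadrics}\label{cube}

\begin{prop}\label{base}
The triple $(g+5-s,g,5)$ is good for $s=1$ and $g \geq 12$, and for $s=2$ and $g \geq 14$. It is rigid for $s=3$ and $g \geq 18$, and for $s=4$ and $g \geq 24$.
\end{prop}

\textbf{Setup.} Fix $s \in \{1,2,3,4\}$. Let $R \subset \pp^5$ be a rational normal curve of degree $5-s$ in its span $\langle R \rangle$, and let $Q_1,\dots,Q_4$ be general quadrics containing it. Put $B=(B_{Q_1},\dots,B_{Q_4})$. As $R$ is cut out by quadrics and projectively normal, the $Q_i$ cut out a nodal curve $C \cup_\Delta R$, where $C$ is smooth, irreducible, nondegenerate and projectively normal, of degree $11+s$ and genus $6+2s$. Liaison also gives
\[K=\O_C(2)(-\Delta), \qquad H^0(K(-1))=H^0(I_R(1)), \qquad H^0(K)=H^0(I_R(2))/\langle Q_1,\dots,Q_4 \rangle.\]

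The bundle $N_C$ is the kernel of the map from $\O_C(2)^4$ to the sheaf $T^1$ of smoothings of the nodes $\Delta$, and likewise for $N_R$. Since $H^1(N_R)=0$, the space $H^0(\O_{\pp^5}(2))^4$ surjects onto $T^1$. Since $\O_C(2)=K(\Delta)$ is nonspecial, it follows that $H^1(N_C)=0$.

The Petri map $V \otimes H^0(K(-1)) \to H^0(K)$ is injective for $s=1$. For $s \geq 2$ it is surjective, because the $Q_i$ span the at most three quadrics defining $R$ in $\langle R \rangle$. Its kernel is dual to $H^1(T_{\pp^5}|_C)$, which therefore has dimension $0,2,6,10$ for $s=1,2,3,4$.

Let $G$ be a disjoint union of $2,4,6,7$ paths, for $s=1,2,3,4$ respectively. If $s=1$, the first path has any length $j \geq 2$ and the second has length $2$. If $s \geq 2$, the first has any length $j \geq 1$ and the others have length $1$. By Lemma~\ref{isbn}, the resulting curves $X$ include a BN-curve for each triple in Proposition~\ref{base}. These triples have $\chi_2=4-2s$. By Lemma~\ref{graph}, it thus suffices to prove the following for general divisors $D_n$ of degree $n$:
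\begin{equation}\label{goal}
\begin{cases}
\dim \Sigma(G,D_2) \leq 2 \text{ and } \Sigma(G,D_3)=0 & \text{if } s=1,\\
\Sigma(G,D_2)=0 & \text{if } s=2,\\
\Sigma(G,0)=U & \text{if } s=3,4.
\end{cases}
\end{equation}

\subsection{Sixteen Lines}

Choose eight linear forms $a_i^0,a_i^1$ for $1 \leq i \leq 4$, any six of which are independent. The quadrics $a_i^0a_i^1$ cut out the union of the sixteen lines
\[\ell_w=\{a_1^{w_1}=\dots=a_4^{w_4}=0\}, \qquad w \in \{0,1\}^4.\]
Two lines meet exactly when their words differ in one position $i$. We say that the resulting node has \defi{direction} $i$, and denote it by the common word with $\s$ in position $i$. At such a node $x$, the $i$th component of $B(x,\cdot)$ is zero. At any point $p$ of the union, $\ker B(p,\cdot)$ is cut out by the three or four forms \defi{named} by the unstarred letters of the word of $p$.

\begin{lem}\label{span}
Four distinct nodes of direction $i$, two of which have complementary words, span $\{a_i^0=a_i^1=0\}$.
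\end{lem}
\begin{proof}
By symmetry, three of them are $000\s$, $100\s$, and $111\s$. Suppose that a nonzero form on $\{a_4^0=a_4^1=0\}$ vanishes at these three. It is $\alpha a_2^0+\beta a_3^0$ with $\alpha\beta \neq 0$, so it does not vanish at any node $w_110\s$ or $w_101\s$. If it vanished at $011\s$, it would also be a combination of $a_2^1$ and $a_3^1$, giving a relation among six of the forms.
\end{proof}

Let $R_0$ be the union of the first $5-s$ of the lines $\ell_{0000},\ell_{1000},\ell_{0100},\ell_{1010}$, and let $C_0$ be the union of all the other lines. Then $R_0$ is a chain, and its span is cut out by the last $s$ of the forms $a_1^0,\dots,a_4^0$. It is a limit of the curves $R$ and lies on the same number of quadrics. So $(R,Q_i,C,\Delta)$ specializes to $(R_0,a_i^0a_i^1,C_0,C_0 \cap R_0)$, and marked points of $C$ may be specialized to arbitrary points of $C_0$. The next two steps are open conditions on an irreducible family, so we may check them at different specializations.

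\subsection{There Are No Poles}

Write $\bar{p}$ for the image of $p$ in $U/\langle R \rangle \simeq k^s$. By \eqref{residue}, every element of $\Sigma(G,D)$ is regular provided that the vectors
\[B(p,q) \otimes \bar{p} \ \in\ k^4 \otimes U/\langle R \rangle \qquad (p \text{ a leaf, with neighbor } q)\]
are independent. For $s=1$ this holds on $C$ itself: the map $B(q,\cdot) \colon U \to k^4$ is onto, and the four leaves move independently of each other and of their neighbors.

For $s \geq 2$ we specialize to $C_0$. For smooth points $p \in \ell_w$ and $q \in \ell_{w'}$, the $i$th entry of $B(p,q)$ is nonzero exactly when $w_i \neq w_i'$. Let $\Pi_i$ be the plane spanned by $\ell_{1111}$ and its neighbor in direction $i$. A general line in $\Pi_i$ gives an edge whose two vectors span $\mathbf{e}_i \otimes \Lambda_i$, where $\Lambda_i$ is the image of that line in $U/\langle R_0 \rangle$. Since any six of the forms are independent, $\Pi_i \to U/\langle R_0 \rangle$ has maximal rank, so $\dim \Lambda_i=2$.

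If $j=1$, take the first path to be such an edge in $\Pi_1$. If $j \geq 2$, put its leaves on $\ell_{0111}$ and its other vertices on $\ell_{1111}$. It then contributes $\mathbf{e}_1 \otimes \Lambda_1$, where $\Lambda_1$ is the image of $\ell_{0111}$, again of dimension $2$. Take the next three paths to be general lines in $\Pi_2$, $\Pi_3$, and $\Pi_4$. This finishes the case $s=2$.

For $s=3$, let the last two edges join general points of $\ell_{1111}$ to general points of $\ell_{0011}$ and $\ell_{1100}$. They contribute $(\beta_1\mathbf{e}_1+\beta_2\mathbf{e}_2) \otimes \Lambda$ and $(\beta_3\mathbf{e}_3+\beta_4\mathbf{e}_4) \otimes \Lambda'$, with all $\beta_i \neq 0$ and $\dim \Lambda=\dim \Lambda'=2$. Independence amounts to $\Lambda \cap \Lambda_1 \cap \Lambda_2=\Lambda' \cap \Lambda_3 \cap \Lambda_4=0$. This holds because $\Lambda_2,\Lambda_3,\Lambda_4$ are general in $k^3$, and $\Lambda \neq \Lambda_1$ since $\Lambda_1$ does not contain the image of $\ell_{1111}$.

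For $s=4$, let the last three edges be general lines in the planes $\Pi_i'$ spanned by $\ell_{0111}$ and its neighbor in direction $i$, for $i=2,3,4$. The images of $\Pi_i$ and $\Pi_i'$ are hyperplanes in $k^4$. They are distinct, as $a_1^0$ vanishes only on the second. So general $2$-dimensional subspaces of these two images are complementary, as required.

\subsection{The Remaining Sections}

As $C$ is linearly normal, a section $\sigma$ of $E_C$ determines, and is determined by, the linear map $\lambda \colon U \to k^4$ with $\lambda(p)=B(p,\sigma(p))$ for $p \in C$. If $\sigma \in \Sigma(G,D)$, then:
\begin{enumerate}
\item[(a)] $\lambda(x) \in B(x,U)$ for $x \in \Delta$, and $\lambda(x)=0$ for $x \in D$;
\item[(b)] for a path $pq$ of length $1$, we have $(\lambda(p),\lambda(q))=(B(p,u),B(q,u))$ for some $u \in U$;
\item[(c)] for a leaf $p$ of a longer path, followed by $q$ and $q'$, we have $(\lambda(p),\lambda(q))=(B(p,u),B(q,u+cq'))$ for some $u \in U$ and $c \in k$.
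\end{enumerate}
Condition (a) passes to the limit on $C_0$, since $B(x,\cdot)$ keeps rank $3$. Conditions (b) and (c) do so whenever their right sides remain injective in $u$ and in $(u,c)$. For this it suffices that $p$ and $q$ together name at least six forms, and, in (c), that they also name a common form which is nonzero at $q'$. In the limit we then get
\begin{equation}\label{nodes}
\lambda_i(x)=0 \quad \text{for each node $x$ of direction $i$ that is a leaf or lies in $C_0 \cap R_0$.}
\end{equation}

Let $z \in \ell_{0011}$ and $z' \in \ell_{1100}$ be general. We specialize the pairs of leaves of the paths as follows, beginning with the first path.
\[\begin{array}{c|l}
s & \text{leaves}\\ \hline
1 & (\s001,0\s10),\ (0\s01,11\s0)\\
2 & (\s001,0\s10),\ (\s110,1\s01),\ (\s010,0\s01),\ (10\s1,011\s)\\
3 & (\s001,0\s10),\ (\s110,1\s01),\ (\s100,\s011),\ (01\s0,10\s1),\ (010\s,101\s),\ (z,z')\\
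4 & \text{the four pairs for $s=2$},\ (01\s0,100\s),\ (10\s0,010\s),\ (z,z')
\end{array}\]
The interior vertices of the first path, starting from the end $\s001$, go alternately to general points of $\ell_{1111}$ and $\ell_{1100}$. For $s=1$, the middle vertex of the second path goes to a general point of $\ell_{1011}$.

Each pair in the table names at least six forms, which is the requirement for (b). In (c), the pairs $(p,q)$ that occur are
\[(\s001,1111), \quad (0\s10,1111), \quad (0\s10,1100), \quad (0\s01,1011), \quad (11\s0,1011).\]
Each names exactly one common form, namely $a_4^1,a_3^1,a_4^0,a_4^1,a_1^1$ respectively, and in every case this form is nonzero at $q'$.

The next table lists the nodes occurring in \eqref{nodes}, with the star deleted. Those in $C_0 \cap R_0$ precede the semicolon. The two bracketed nodes are extra, and are explained below.
{\small
\[\begin{array}{c|l|l|l|l}
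s & i=1 & i=2 & i=3 & i=4\\ \hline
1 & 100,010;\,001,[011] & 100,110;\,010,001 & 000,010;\,110,[001] & 000,100,010,101;\\
2 & 100;\,001,110,010 & 100;\,010,101,001 & 000,100,010;\,101 & 000,100,010;\,011\\
3 & ;\,001,110,100,011 & 000,100;\,010,101 & 000,100;\,010,101 & 000,100;\,010,101\\
4 & 000;\,001,110,010 & 000;\,010,101,001 & 000;\,101,010,100 & 000;\,011,100,010
\end{array}\]}%
Every entry satisfies the hypothesis of Lemma~\ref{span}. So if $\lambda_i$ vanishes at the four listed nodes, then $\lambda_i \in \langle a_i^0,a_i^1 \rangle$. If also $\lambda_i(z)=\lambda_i(z')=0$, then $\lambda_i=0$, because $0011$ and $1100$ are complementary.

For $s=3,4$, condition (b) for $(z,z')$ lets us subtract some $B(\cdot,u)$ so that $\lambda(z)=\lambda(z')=0$. This preserves \eqref{nodes}, so $\lambda=B(\cdot,u)$. For $s=2$, specializing $D_2$ to $z+z'$ gives $\lambda=0$.

For $s=1$, specialize $D_2$ to $z+z'$. The two further equations $\lambda_1(\s011)=\lambda_3(00\s1)=0$ force $\lambda=0$, so the solutions have dimension at most $2$. Both equations hold if we add to $D_2$ a second point of $\ell_{0011}$, since this line contains both nodes. This proves \eqref{goal}, and hence Proposition~\ref{base}. \qed

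\section{Degeneration with a curve in a hyperplane}\label{hyper}

In this section $X=Y \cup_\Gamma Z$, where $Z \subset H$ and $Y$ is transverse to $H$. Write $U=H \oplus \langle v \rangle$ and $E_{Z/H}=N_{Z/H}(-1)$. There is an exact sequence
\begin{equation}\label{seq}
0 \to E_{Z/H} \to E_X|_Z \to \O_Z(\Gamma) \to 0.
\end{equation}
If $h^0(\O_Z(\Gamma))=1$, it shows that no section of $E_X$ smooths a node.

\subsection{Increasing the Speciality}

\begin{lem}\label{six}
Let $Y \subset \pp^5$ be smooth, irreducible and nondegenerate of degree at least $7$, and let $H$ be general. For $p_i \in Y \cap H$ write $T_{p_i}Y=\langle p_i,v+u_i \rangle$ with $u_i \in H$. Then there are six such points, scaled so that $\sum p_i=0$, and a quadric $Q \subset H$ through them with $\sum B_Q(p_i,u_i) \neq 0$.
\end{lem}
\begin{proof}
Take seven of the points. They are in linear general position, so the $p_i^2 \in \operatorname{Sym}^2H$ are independent, and the relations $\sum c_ip_i=0$ form a $2$-dimensional space. If the lemma fails, then $\sum c_ip_iu_i \in \langle p_i^2 : i \neq j \rangle$ for every relation with $c_j=0$. By linearity there are constants $\mu_i$ with $\sum c_ip_iu_i=\sum \mu_ic_ip_i^2$ for all relations. Replacing $u_i$ by $u_i-\mu_ip_i$, and then changing $v$, we may assume that $\sum c_ip_iu_i=0$ for all relations and that $u_6=0$.

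Scale so that $p_6=-\sum_{i \leq 5}p_i$ and $p_7=-\sum_{i \leq 5}b_ip_i$; the $b_i$ are distinct and nonzero. Write $u_i=\sum_{j \leq 5}u_{ij}p_j$. Then the $5 \times 5$ matrices $(u_{ij})$ and $(b_i(u_{ij}-u_{7j}))$ are both skew. The diagonal entries give $u_7=0$, and the others give $(b_i-b_j)u_{ij}=0$. So all seven tangent lines contain $v$. This is impossible, as $p_1$ and $p_2$ are general points of $Y$.
\end{proof}

\begin{prop}\label{speciality}
Every triple $(d,g,5)$ with $s \geq 3$ is rigid.
\end{prop}
\begin{proof}
Since $g \geq 6s$, Proposition~\ref{base} covers $s=3,4$. Let $s \geq 5$. The triple $(d-9,g-11,5)$ has speciality $s-2$ and Brill--Noether number $\rho+1$, so it is rigid by induction. Let $Y$ be a general such curve, and let $\Gamma \subset Y \cap H$ be the six points of Lemma~\ref{six}. They are general in $H \simeq \pp^4$, being in linear general position.

By (K1), a general BN-curve $Z \subset H$ of degree $9$ and genus $6$ can be passed through $\Gamma$ and seven more general points, with $\Gamma$ general on $Z$. As $h^0(\O_Z(2))=13$, it lies on the pencil of quadrics through these thirteen points. This pencil contains a general quadric $Q$ through $\Gamma$, for which $\sum B_Q(p_i,u_i) \neq 0$. By (K2), the union $X=Y \cup_\Gamma Z$ is a BN-curve of degree $d$ and genus $g$.

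Let $\sigma \in H^0(E_X)$. Since $h^0(\O_Z(\Gamma))=1$, its restriction to $Y$ lies in $H^0(E_Y)=U$. After subtracting a constant section, $\sigma$ vanishes on $Y$. Then $\sigma|_Z=\tau+cv$, with $c \in k$, $\tau \in H^0(E_{Z/H})$, and $\tau(p_i)=cu_i$. As $Z$ is linearly normal, $p \mapsto B_Q(p,\tau(p))$ is a linear form. So $c\sum B_Q(p_i,u_i)=0$, whence $c=0$ and $\tau \in H^0(E_{Z/H}(-\Gamma))$. This group vanishes by (K1), because $\O_Z(\Gamma)$ is a general line bundle and the Euler characteristic is $-5$.
\end{proof}

\subsection{Increasing the Dimension}

\begin{prop}\label{dimension}
Let $r \geq 6$ and $s=g+r-d \geq 2$. If $(d-s-1,g-s,r-1)$ is rigid, then so is $(d,g,r)$.
\end{prop}
\begin{proof}
The two triples have the same $s$ and $\rho$. Let $Z \subset H$ be a general curve for the first, and let $\Gamma=\{p_1,\dots,p_m\} \subset Z$ be general, with $m=s+1$. Let $Y$ be a general rational curve of degree $m$ with $Y \cap H=\Gamma$. It has the form $t \mapsto v+\sum p_i/(t-t_i)$. Put $X=Y \cup_\Gamma Z$.

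We first show that $X$ is a BN-curve. The bundles $N_X|_Y(-\Gamma) \supset E_Y$ and $N_{Z/H}$ are nonspecial, and so is $\O_Z(1)(\Gamma-p_i)$ for each $i$. By \eqref{seq}, we have $H^1(N_X)=0$, and some section of $N_X$ smooths every node. So $X$ has a smoothing with regular total space. On it we make a modification along $Z$, as is done for normal bundles in \cite{cjl}: let $T'$ be the kernel of $T_{\pp^r} \to N_H|_Z$. Then
\[T'|_Y=T_{\pp^r}(-\log H)|_Y \simeq \O_Y(\Gamma)^r, \qquad 0 \to \O_Z(1)(\Gamma) \to T'|_Z \to T_H|_Z \to 0.\]
Both $T'|_Y(-\Gamma)$ and $T'|_Z$ are nonspecial. Hence $T_{\pp^r}$ is nonspecial on the general fiber, which is therefore a BN-curve.

By \eqref{seq}, we have $h^0(E_X|_Z) \leq r+1$. It remains to show that no nonzero section of $E_X$ vanishes on $Z$, that is, that
\[\alpha_Y \colon H^0(E_Y) \to \bigoplus_{i=1}^m U/(T_{p_i}Y+T_{p_i}Z) \simeq \bigoplus_{i=1}^m H/T_{p_i}Z\]
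is injective. We prove this for all $m \geq 3$ by induction.

For $m=3$, the curve $Y$ is a twisted cubic and $E_Y \simeq \O_{\pp^1}(2)^2 \oplus (U/\langle Y \rangle \otimes \O)$. As $r \geq 6$, the three lines $T_{p_i}Z$ give independent directions in $U/\langle Y \rangle$. So the second component of an element of $\ker \alpha_Y$ is zero. The first component then vanishes at three points, and is zero too.

For the inductive step, specialize a curve of degree $m+1$ to $Y \cup \ell$, where $\ell$ joins general points $y \in Y$ and $p \in Z$. This is done by adding the term $\eps p/(t-t_y)$ to the parametrization. Let $\sigma \in \ker \alpha_{Y \cup \ell}$. Then $\sigma|_Y=\tau+cp/(t-t_y)$ with $\tau \in H^0(E_Y)$, so $c \cdot (p/(t_i-t_y))_i$ lies in the image of $\alpha_Y$. As $p$ and $y$ vary, the vectors $(p/(t_i-t_y))_i$ span the target. But $\alpha_Y$ is not onto, since $2m+r-3<m(r-2)$. Hence $c=0$, and $\tau=0$ by induction. Now $\sigma|_\ell$ is constant in the direction $T_yY$. As $T_yY \not\subset \langle y \rangle+T_pZ$ for general $p$, the condition at $p$ gives $\sigma=0$.
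\end{proof}

\section{Special curves in $\pp^6$}\label{p6}

\subsection{Degree 18, genus 14, and degree 17, genus 12}

Let $C \cup C'$ be as in (K3). Both curves are nondegenerate and linearly normal. So $H^0(E_C)$ and $H^0(E_{C'})$ are both the kernel of the map from $V^5$ to the smoothings $T^1$ of the nodes of $C \cup C'$. The triples $(14,8,6)$ and $(15,9,6)$ are rigid by \eqref{canon} and (K1). Hence $(18,14,6)$ and $(17,12,6)$ are rigid.

\subsection{Degree $g+4$, genus $g \geq 15$}

Let $C \subset \pp^6$ be a general BN-curve of degree $18$ and genus $14$, and let $G$ be a path of length $g-14$. The curve lies on a quadric $Q$, and $B_Q(p,q) \neq 0$ for general $p,q \in C$. The pencil $H^0(K \otimes L^{-1})$ separates the two leaves. So \eqref{residue} shows that every element of $\Sigma(G,0)$ is regular, and hence constant. By Lemmas \ref{isbn} and~\ref{graph}, the triple $(g+4,g,6)$ is rigid.

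\subsection{Degree 18, genus 13}

Let $C \subset \pp^6$ be a general BN-curve of degree $17$ and genus $12$, and let $G$ be a single edge $pq$. As $s=1$, we may regard $V$ as a subspace of $W=H^0(K)$. The symmetric elements of $\K(V,W) \subset W \otimes W$ are then the quadrics containing $C$. By (K5) they form a space of dimension $5$, whereas $\kappa_0=7-\chi_0=6$. Choose $F_1 \neq 0$ symmetric and $F_2$ not symmetric. The two equations \eqref{residue} have determinant $F_1(p,q)(F_2(p,q)-F_2(q,p))$, which is nonzero for general $p$ and $q$. As before, $(18,13,6)$ is rigid.

\section{Proofs of the Main Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{full}}

Section~\ref{nonspecial} treats $s \leq 0$, so let $s \geq 1$.

Suppose that $r=5$. By Propositions \ref{base} and~\ref{speciality}, every triple outside (C) and (D) is good. For the triples in (C) and (D), we have $h^0(\O_C(2))=2d+1-g \leq 20$, so $C$ lies on a quadric $Q$. The elements $a\,dQ$ show that $\kappa_0>0$, while $\chi_0 \geq 8$. So these triples are not $0$-good.

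Suppose that $r \geq 6$. Since $g \geq r+1$ and $d \leq g+r-1$, we have $\chi_0<r+1$. So a triple is $0$-good exactly when it is rigid. All triples with $s \geq 2$ are rigid by Proposition~\ref{dimension}, starting from Proposition~\ref{speciality} if $s \geq 3$, and from Section~\ref{p6} if $s=2$.

Now let $s=1$. The triple $(g+5,g,6)$ is rigid for $g=12,13$ by Section~\ref{p6}, and for $g \geq 14$ by Lemma~\ref{degree} applied to $(g+4,g,6)$. Lemma~\ref{project} then covers all $r \geq 6$ when $g \geq 12$.

For a canonical curve, $h_0-g$ is the corank of the Wahl map \cite{wahl90}. It is positive for $g=7,8,9$ by a dimension count, and for $g=11$ by (K4). By Lemma~\ref{project}, no triple with $s=1$ in these genera is rigid.

Finally, let $g=10$ and $W=H^0(K)$. The Wahl map is injective by (K4), so every element of $\K(W,W)$ is symmetric. Hence $\K(V,W)$ is the space of quadrics containing $C \subset \pp^r$. By (K5),
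\[h_0-(r+1)=\binom{r+2}{2}-(2r+9)+\chi_0-(r+1)=\binom{r+1}{2}-9(r-4).\]
For $r=6,7,8,9$ this equals $3,1,0,0$, in agreement with (C). \qed

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{geom}}

Inequality \eqref{ineq} says that $\chi_0 \geq r+1$, and is necessary for $\kappa_0=0$. When it holds, interpolation is equivalent to goodness. The table in Theorem~\ref{main} consists of the triples in (A)--(E) that satisfy \eqref{ineq}.

Consider the map sending a BN-curve with $n$ marked points to its section by $H$ and the images of the marked points. Since $H^1(N_C)=0$, the cokernel of its differential at a general point is $H^1(E_C(-D))$. So it is dominant exactly when $\kappa_n=0$. This gives parts (1) and (2) of the corollary. The triple $(11,3,8)$ is not an exception to (2), because there $\lfloor \chi_0/(r-1) \rfloor=1$. In part (3) the triple is rigid. By the theorem of Zak and L'vovsky \cite{lvovsky}, a smooth nondegenerate subvariety of $\pp^r$ of codimension at least $2$ with $h^0(N(-1))=r+1$ is a hyperplane section only of cones. \qed

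\subsection{Proof of Theorem~\ref{partial}}

Write $C \cap H=\Gamma+\Gamma'$ with $\deg \Gamma=a$. The points $\Gamma$ are general in $H$ exactly when $H^1(N_C(-\Gamma))=0$. The stated inequality is $\chi(N_C(-\Gamma)) \geq r+1$, which is necessary because of the constant sections.

Since $d \geq g+r$, we may take $\Gamma+\Gamma'$ to be a general divisor, and $V$ to be general among the spaces containing its equation. The dual of $H^1(N_C(-\Gamma))$ is $\K(V,H^0(M))$, where $M=K(-\Gamma')$. If $\deg \Gamma' \geq g-2$, then $h^0(M) \leq 2$ and this space is zero. Otherwise we fix $\Gamma'$, and show by induction on $d$ that its dimension is $\max(0,r+1-\chi(N_C(-\Gamma)))$.

For $d=g+r$, it is dual to $H^1(N_M(-\Gamma))$ by \eqref{gale}, and $\chi(N_M(-\Gamma))=\chi(N_C(-\Gamma))-(r+1)$. As $\Gamma' \neq 0$, the bundle $M$ defines a general BN-curve that is special but not canonical. So (K1) gives the claim.

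For the inductive step, repeat the proof of Lemma~\ref{degree} with $u$ general in $H$. Use the arc $V_\eps=\{x+\eps\, x(u)\,y : x \in V\}$, where $y \in H^0(L(p))$ is nonzero at $p$. Every $V_\eps$ contains the equation of $\Gamma+p+\Gamma'$. Nonzero elements of $\K(V,H^0(M))$ have rank at least $2$ on $H$, which is all that the proof requires. \qed

\begin{thebibliography}{99}

\bibitem{aly} A.~Atanasov, E.~Larson, and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. 257 (2019).

\bibitem{quadrics} E.~Ballico, \emph{Embeddings of general curves in projective spaces: the range of the quadrics}, Lith. Math. J. 52 (2012).

\bibitem{ballico} E.~Ballico, \emph{Projective curves with nice normal bundles and containing a prescribed subset of a hyperplane}, Sarajevo J. Math. 17 (2021).

\bibitem{chm} C.~Ciliberto, J.~Harris, and R.~Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. 57 (1988).

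\bibitem{cjl} I.~Coskun, E.~Jovinelly, and E.~Larson, \emph{Stability of normal bundles of Brill--Noether curves in $\pp^4$}, arXiv:2608.01511.

\bibitem{ep} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).

\bibitem{hh} R.~Hartshorne and A.~Hirschowitz, \emph{Smoothing algebraic space curves}, Lecture Notes in Math. 1124 (1985).

\bibitem{kl} A.~L. Knutsen and A.~F. Lopez, \emph{Surjectivity of Gaussian maps for curves on Enriques surfaces}, Adv. Geom. 7 (2007).

\bibitem{rbn} E.~Larson, \emph{Constructing reducible Brill--Noether curves}, Doc. Math. 27 (2022).

\bibitem{section} E.~Larson, \emph{The generality of a section of a curve}, arXiv:1605.06185.

\bibitem{ibe} E.~Larson, \emph{Interpolation for curves in projective space with bounded error}, arXiv:1711.01729.

\bibitem{p4} E.~Larson and I.~Vogt, \emph{Interpolation for Brill--Noether curves in $\pp^4$}, arXiv:1708.00028.

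\bibitem{lv} E.~Larson and I.~Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi 11 (2023).

\bibitem{lopez} A.~F. Lopez, \emph{Surjectivity of Gaussian maps on curves in $\pp^r$ with general moduli}, J. Algebraic Geom. 5 (1996).

\bibitem{lvovsky} S.~L'vovsky, \emph{Extensions of projective varieties and deformations I, II}, Michigan Math. J. 39 (1992).

\bibitem{mm} S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math. 1016 (1983).

\bibitem{stevens} J.~Stevens, \emph{On the number of points determining a canonical curve}, Indag. Math. 51 (1989).

\bibitem{verra} A.~Verra, \emph{The unirationality of the moduli spaces of curves of genus 14 or lower}, Compos. Math. 141 (2005).

\bibitem{vogt} I.~Vogt, \emph{Interpolation for Brill--Noether space curves}, Manuscripta Math. 156 (2018).

\bibitem{wahl87} J.~Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. 55 (1987).

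\bibitem{wahl90} J.~Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. 32 (1990).

\end{thebibliography}

\end{document}
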